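\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\epsilon}
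\newcommand{\epc}{\check\epsilon}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\Cg}{C_{\mathrm{gen}}}
\newcommand{\uca}{\overline{\mathcal A}}

\begin{document}

\title{Crystals of Upper Cluster Algebras from Generic Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60; Secondary 05E10, 16G20}
\keywords{Cluster algebra, Crystal, Quiver with Potential, Cluster Category, General Rank}

\begin{abstract}
We give a short proof of Fei's theorem that the $\mu$-supported weights of an ice quiver with potential form an upper seminormal crystal, compatible with mutation, whose operators are given by general ranks. The proof rests on one elementary lemma about cones of general morphisms in a triangulated category. The same cones give the seminormal crystal of $\tau$-exact pairs. Integrating over them gives the lift of the crystal to the upper cluster algebra.
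\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Motivations}
Generic extensions are a basic source of crystal operators. Kashiwara and Saito used them on the components of Lusztig's nilpotent varieties \cite{KS}, and Aizenbud and Lapid extended them to a binary operation on those components \cite{AL}. Fei \cite{F} found a crystal of this kind for skew-symmetric cluster algebras. Its elements are weights of general presentations over a Jacobian algebra \cite{DWZ1,DF}, and its colors are frozen vertices.

The difficulty in Fei's theorem is that the operators are defined by general ranks, separately in every seed. One has to show that they commute with mutation and are inverse to each other. The proof in \cite{F} takes this from \cite{Fg}. That paper works in the cluster category, develops extremal ranks and generic lifts to triangles, and relies on the mutation invariance of general representations \cite{P2,GLFS}. The boundary representations are then studied in \cite{F} through extensions of quivers with potential and a mutation theory for presentations. Later work, described in \cite{FL}, obtains crystals from theta and triangular bases when there is a reddening sequence. The theorem considered here has no such hypothesis.

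Our aim is to prove the theorem directly from the basic properties of the cluster category.

\subsection{Tropical Crystal Structures}
Let $(\Delta,\mathcal S)$ be a nondegenerate ice quiver with potential (QP) whose Jacobian algebra $J$ is finite-dimensional. Let $B$ be the full skew-symmetric matrix, with entries $b_{uv}=\#\{u\to v\}-\#\{v\to u\}$. A weight $\delta\in\ZZ^{\Delta_0}$ is \emph{$\mu$-supported} if the cokernel of a general presentation $d:P([-\delta]_+)\to P([\delta]_+)$ vanishes at all frozen vertices. Write $\BB$ for the set of these weights. The generic dimension of $\coker\Hom_J(d,N)$ is denoted by $\e(\delta,N)$. The \emph{general rank} $\rank(\delta,\eta)$ is the dimension vector of the image of a general homomorphism between general representations of weights $\delta$ and $\eta$.

For a frozen vertex $i$, delete the other frozen vertices from the QP. The projective and the injective at $i$ of the resulting Jacobian algebra, viewed as $J$-modules, are the \emph{boundary representations} $E_i$ and $E_i^\star$. Let $\ep_i$ and $\epc_i$ be the projective and injective weights of $E_i$. A seed is \emph{$i$-optimized} if $E_i$ is the simple module $S_i$ there, and $i$ is \emph{reachable} if such a seed exists. The dual notions use $E_i^\star$.

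For a set $I$ of reachable frozen vertices, the Cartan matrix $C_I$ has entries
\[ c_{ij}=2\delta_{ij}-\e(E_i,E_j)-\e(E_j,E_i). \]
A \emph{compatible grading adapted to $I$} is a family of rational linear forms $(\wt_i)_{i\in I}$ on $\ZZ^{\Delta_0}$ that vanish on the mutable rows of $B$ and satisfy $\wt_i(\epc_j)=c_{ij}$. The main theorem of \cite{F} is the following.

\begin{theorem}[{Fei \cite[Section 5.2]{F}}]\label{T:main}
Let $I$ be a set of reachable frozen vertices, with a compatible adapted grading. For $i\in I$ and $\delta\in\BB$, put
\begin{align*}
r_i(\delta)&=\delta+\ep_i+\rank(\ep_i,\tau\delta)B, & \rho_i(\delta)&=\e(\delta,E_i),\\
l_i(\delta)&=\delta-\epc_i+\rank(\delta,\ep_i)B, & \lambda_i(\delta)&=\rho_i(\delta)+\wt_i(\delta),
\end{align*}
and replace values of $r_i,l_i$ outside $\BB$ by an auxiliary element $0_{\rm cr}$. Then $\BB$ is an upper seminormal crystal of type $C_I$ in every seed, and every tropical mutation is an isomorphism of crystals.
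\end{theorem}

Explicitly, the crystal axioms say that $r_i\delta=\eta$ if and only if $l_i\eta=\delta$, for $\delta,\eta\in\BB$, and that in this case
\begin{equation}\label{eq:axioms}
\wt_j(\eta)=\wt_j(\delta)+c_{ji},\qquad \rho_i(\eta)=\rho_i(\delta)-1,\qquad \lambda_i(\eta)=\lambda_i(\delta)+1.
\end{equation}
The crystal is \emph{upper seminormal} if $\rho_i(\delta)=\max\{m:r_i^m\delta\ne0_{\rm cr}\}$. It is \emph{seminormal} if the same also holds for $\lambda_i$ and $l_i$.

Our proof has three steps.
\begin{enumerate}
\item A triangle allows one to replace a space of morphisms by another with the same general cone (Lemma~\ref{L:sub}). It follows at once that the weight lattices of all seeds are coordinate systems on one set $\GG$.
\item The representation $E_i$ comes from the cone of a morphism between frozen summands. Mutation does not touch these summands, so $\BB$, $\rho_i$ and $C_I$ are independent of the seed.
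\item In one further coordinate system on $\GG$, the operators $r_i$ and $l_i$ add a general column or a general row to a general matrix. Hence they are opposite translations. Palu's index formula converts this into the rank formulas in all seeds at once.
\end{enumerate}
The translation description and the use of Palu's formula are due to Fei \cite{Fg}. The conclusion of the first step is due to Plamondon \cite{P2} and Geiss--Labardini-Fragoso--Schr\"oer \cite{GLFS}; we reprove it. Our contribution is the direct argument. It needs no extremal ranks, no transport of generic exact sequences along mutations, no extension of QPs, no mutation of presentations, and no Hom criterion for support. Sections~\ref{S:cat}--\ref{ss:upper} contain the whole proof.

A pair $(i,\ib)$ of frozen vertices is \emph{$\tau$-exact} if $\tau^{-1}E_i\cong E_\ib^\star$. The method also gives the following complement.

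\begin{theorem}[{Fei \cite[Section 5.3]{F}}]\label{T:semi}
Let $(i,\ib)$, $i\in I$, be $\tau$-exact pairs with $i$ reachable and $\ib$ dually reachable. Then $\wt_i(\delta)=\delta\cdot(\dv E_i-\dv\tau^{-1}E_i)$ is a compatible adapted grading, preserved by mutation. The resulting crystal is seminormal, and $\lambda_i(\delta)=\check\e(\tau^{-1}E_i,\check\delta)$.
\end{theorem}

\subsection{Algebraic Lifts}
Let $\mathcal L_t$ be the ring of integral Laurent polynomials in the seed $t$ that are polynomial in the frozen variables. The upper cluster algebra is $\uca=\bigcap_t\mathcal L_t$. In an optimized and a dually optimized seed, respectively, put
\[ R_i=\Bigl(\prod_{v\to i}x_v\Bigr)\partial_{x_i},\qquad R_j^\star=\Bigl(\prod_{j\to v}x_v\Bigr)\partial_{x_j}. \]

\begin{theorem}[{Fei \cite[Section 8]{F}}]\label{T:lift}
Let $I$ be a set of reachable frozen vertices.
\begin{enumerate}
\item The $R_i$, $i\in I$, do not depend on the optimized seeds. They are locally nilpotent derivations of $\uca$, and $(\ad R_i)^{1-c_{ij}}R_j=0$ for $i\ne j$.
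\item If the generic characters $\Cg(\delta)$, $\delta\in\BB$, form a basis of $\uca$, then
\[ R_i\Cg(\delta)-\rho_i(\delta)\Cg(r_i\delta)\in\operatorname{span}\{\Cg(\eta):\rho_i(\eta)<\rho_i(\delta)-1\}. \]
\item In the setting of Theorem~\ref{T:semi}, put $L_i=R^\star_\ib$ and $H_i(x^{-\delta})=\wt_i(\delta)x^{-\delta}$. Then $R_i,L_i,H_i$ satisfy the Chevalley--Serre relations of $C_I$, and their action is integrable over any field of characteristic zero.
\end{enumerate}
The starred versions of \textup{(1)} and \textup{(2)} also hold. In particular, the basis in \textup{(2)} is BK-biperfect.
\end{theorem}

We deduce all three parts from one formula, which expresses $R_i$ as an integral over cones (Proposition~\ref{P:int}). It replaces the principal coefficients, upper bounds and tropical degree estimates used in \cite{F}. The formula is modeled on Lusztig's constructible functions \cite{L} and on the multiplication formulas of \cite{CK,GLS,Pa2}. The closing formal steps of Sections~\ref{ss:serre}--\ref{ss:chev} follow \cite{F}. Fei has also constructed the derivations without potentials; we know that work only through the account in \cite{FL}.

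\subsection{Organization}
Section~\ref{S:cat} lists the facts we use about cluster categories. Section~\ref{S:cones} studies generic cones. Theorems~\ref{T:main} and~\ref{T:semi} are proved in Section~\ref{S:crystal}, and Theorem~\ref{T:lift} in Section~\ref{S:lift}.

\subsection{Notations and Conventions}\label{ss:conv}
We work over $\mathbb C$, with right modules and row vectors. The QPs are reduced and have no loops. Seeds are obtained by mutating at mutable vertices. Unlike \cite{F}, we do not require a seed without arrows between frozen vertices.

A general decorated representation $\mathcal M$ of weight $\delta$ is also general of its injective weight $\check\delta$, and $\tau\mathcal M$ is general of its weight $\tau\delta$ (\cite[Theorem 3.11]{Fg}; see also \cite[Section 2]{P2}). This fact underlies the notation $\check\delta$ and $\tau\delta$, and we use it only to read that notation. Thus $\rank(\ep_i,\tau\delta)$ is the general rank from $E_i$ to $\tau\mathcal M$.

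Two of our hypotheses are phrased differently in \cite{F}. First, it is assumed there that $J/\overline{JeJ}$ and $eJe$ are finite-dimensional, where $e$ is the frozen idempotent. The arrow ideal $\mathfrak m$ then satisfies $\mathfrak m^a\subseteq\overline{JeJ}$ and $e\mathfrak m^be=0$ for some $a,b$. Hence $\mathfrak m^{2a+b}=0$, and $J$ is finite-dimensional, as observed in \cite{F}.

Second, $i$ is called reachable there if a certain decorated representation of the mutable QP, of weight $(b_{iu})_u$, can be mutated to a negative one. The weight of such a representation obeys tropical mutation \cite{DWZ2}. So does $(b_{iu})_u$, by the rule for matrix mutation. In the final seed no arrow goes from $i$ to a mutable vertex, so $E_i=S_i$.

\section{Cluster Categories of Quivers with Potentials}\label{S:cat}

We use the following four standard results.

\smallskip\noindent
\textbf{(C1)} \cite[Section 3]{A}, \cite[Theorem 3.2 and Appendix]{KY}. There is a Hom-finite Krull--Schmidt triangulated category $\CC$ with natural isomorphisms $\CC(X,Y)^*\cong\CC(Y,\Sigma^2X)$. Each seed $t$ has a basic cluster-tilting object $T^t=\bigoplus_vT^t_v$ in $\CC$, whose endomorphism algebra is the Jacobian algebra at $t$. Mutation of the seed at $u$ replaces the summand $T_u^t$ and keeps all the others.

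\smallskip\noindent
\textbf{(C2)} \cite[Theorem 5.3]{IY}. Let $T=T^t$, and let $u$ be any vertex, mutable or frozen. There is a unique $T'_u\not\cong T_u$ such that $T'=T/T_u\oplus T'_u$ is basic cluster-tilting. There are triangles
\begin{equation}\label{eq:exch}
T_u\to V\to T'_u\to\Sigma T_u,\qquad T'_u\to V'\to T_u\to\Sigma T'_u,
\end{equation}
whose first maps are minimal left, and whose second maps are minimal right, $\add(T/T_u)$-approximations. As there are no loops, $V=\bigoplus_{v\to u}T_v$ and $V'=\bigoplus_{u\to v}T_v$, and the arrows give the maps $T_u\to V$ and $V'\to T_u$.

\smallskip\noindent
\textbf{(C3)} \cite[Sections 2.1 and 3.5]{KR}, \cite[Section 2.1]{Pa1}. The functor $F=\CC(T,-)$ to $\operatorname{mod}J$ is full, and $\CC(A,X)=\Hom_J(FA,FX)$ for $A\in\add T$. Every object $X$ is the cone of a morphism $d:A_1\to A_0$ in $\add T$, and
\[ \ind X=[A_0]-[A_1]\in\ZZ^{\Delta_0} \]
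depends only on $X$. Sending $X$ to $Fd$ identifies isomorphism classes of objects with presentations up to homotopy, that is, with decorated representations. A module corresponds to its minimal presentation, and $\tau$ corresponds to $\Sigma$. The projective and injective weights of $X$ are $\ind X$ and $\check\delta_X=-\ind\Sigma^{-1}X$.

\smallskip\noindent
\textbf{(C4)} \cite[Proposition 2.2 and Section 3.1]{Pa1}. For a triangle $X\to Y\to Z\xrightarrow{f}\Sigma X$,
\begin{equation}\label{eq:palu}
\ind Y=\ind X+\ind Z+(\dv\operatorname{im}Ff)B.
\end{equation}
Taking $Y=0$ gives $\check\delta_Z=\ind Z+(\dv FZ)B$.

\smallskip
For $X=\cone(d)$ as above, let $\hom(X,Y)$ and $\e(X,Y)$ be the dimensions of the kernel and the cokernel of $\CC(A_0,Y)\to\CC(A_1,Y)$. These are the usual pairings of decorated representations; in particular, $\hom(X,Y)=\dim\Hom_J(FX,FY)$. They satisfy
\begin{align}
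\ind X\cdot\dv FY&=\hom(X,Y)-\e(X,Y),\label{eq:euler}\\
\e(X,Y)&=\hom(Y,\Sigma X),\label{eq:AR}\\
\dim\CC(X,\Sigma Y)&=\e(X,Y)+\hom(X,\Sigma Y)=\e(X,Y)+\e(Y,X).\label{eq:ext}
\end{align}
The first identity is clear. The second holds because $F\Sigma X$ is the kernel of $F\Sigma^2d$ and $\Hom_J(FY,F\Sigma^2A)=\CC(A,Y)^*$ for $A\in\add T$. For the third, apply $\CC(-,\Sigma Y)$ to the triangle of $d$. The dual of \eqref{eq:AR} reads $\check\e(X,Y)=\hom(\Sigma^{-1}Y,X)$.

\section{Generic Cones}\label{S:cones}

\subsection{Change of Presentation}
\begin{definition}
A property of isomorphism classes of objects \emph{holds for the generic cone} $\langle X\to Y\rangle$ if it holds for $\cone(f)$ for all $f$ in some nonempty Zariski-open subset of $\CC(X,Y)$. Two generic cones are \emph{equal} if the same properties hold for them.
\end{definition}

We also say that such a property holds for a \emph{general object} of the generic cone. Finitely many such properties can be imposed together.

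\begin{lemma}\label{L:oct}
Let $X\xrightarrow aY\xrightarrow bZ\to\Sigma X$ be a triangle. For $f:N\to Y$ and $g:Y\to N$,
\[ \cone\bigl(X\oplus N\xrightarrow{(a\ f)}Y\bigr)\cong\cone(bf),\qquad
\cone\bigl(Y\xrightarrow{\binom bg}Z\oplus N\bigr)\cong\cone(ga). \]
\end{lemma}
\begin{proof}
The octahedral axiom for $X\to X\oplus N\to Y$ gives a triangle $N\to Z\to\cone(a\ f)\to\Sigma N$. Its first map, composed with the projection $X\oplus N\to N$, is $b\circ(a\ f)$. So that map is $bf$. The second assertion is dual.
\end{proof}

\begin{lemma}\label{L:sub}
In the same situation, suppose that
\[ a^*:\CC(Y,N)\to\CC(X,N)\quad\text{and}\quad b_*:\CC(Y,Y)\to\CC(Y,Z) \]
are surjective. Then $\langle X\to N\rangle=\langle Y\to Z\oplus N\rangle$.
\end{lemma}
\begin{proof}
On $\Aut(Y)\times\CC(Y,N)$ consider the maps
\[ p(\phi,g)=ga\in\CC(X,N),\qquad q(\phi,g)=\tbinom{b\phi}{g\phi}\in\CC(Y,Z\oplus N). \]
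By Lemma~\ref{L:oct}, $p(\phi,g)$ and $q(\phi,g)$ have isomorphic cones. The map $p$ is the restriction of a linear surjection to a nonempty open set. So is $q$, after the change of variables $(\phi,g)\mapsto(\phi,g\phi)$. Thus both maps are open and dominant. Hence $qp^{-1}$ and $pq^{-1}$ take nonempty open sets to nonempty open sets.
\end{proof}

Apply the lemma to a split triangle $A_1\to A_1\oplus Z\to Z$. It shows that common summands of the source and target can be cancelled (compare \cite{IOTW}). So for a cluster-tilting object $T$ and $A_0,A_1\in\add T$, the generic cone $\langle A_1\to A_0\rangle$ depends only on $\delta=[A_0]-[A_1]$. We denote it by $\langle\delta\rangle_T$. It determines $\delta$, which is the index of its general object.

\begin{proposition}\label{P:mut}
In the notation of \textup{(C2)}, we have $\langle\delta\rangle_T=\langle\mu_u\delta\rangle_{T'}$, where
\begin{equation}\label{eq:trop}
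\mu_u\delta=\delta-2\delta(u)e_u-[-\delta(u)]_+[V]+[\delta(u)]_+[V'].
\end{equation}
\end{proposition}
\begin{proof}
Let $A_0,A_1\in\add(T/T_u)$ and $m\ge0$. Add the identity of $A_1$ to $m$ copies of either triangle in \eqref{eq:exch}. The approximation properties give the hypotheses of Lemma~\ref{L:sub} with $N=A_0$. Therefore
\begin{align*}
\langle A_1\oplus mT_u\to A_0\rangle&=\langle A_1\oplus mV\to mT'_u\oplus A_0\rangle,\\
\langle A_1\oplus mV'\to mT_u\oplus A_0\rangle&=\langle A_1\oplus mT'_u\to A_0\rangle.
\end{align*}
These are the cases $\delta(u)=-m$ and $\delta(u)=m$.
\end{proof}

The map \eqref{eq:trop} is bijective, and for mutable $u$ it is tropical mutation. Hence
\[ \GG=\{\langle\delta\rangle_T:\delta\in\ZZ^{\Delta_0}\} \]
is the same set for all $T^t$, and also for their mutations at a frozen vertex. We identify the weight lattice of each seed with $\GG$. A construction on weights is then compatible with mutation exactly when, on $\GG$, it does not depend on the seed.

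\subsection{Raising and Lowering}
Let $U$ be a summand of a cluster-tilting object $T$. The translations
\[ r\langle\delta\rangle_T=\langle\delta-[U]\rangle_T,\qquad l\langle\delta\rangle_T=\langle\delta+[U]\rangle_T \]
are inverse bijections. They can be described without mentioning $T$.

\begin{proposition}\label{P:rl}
Let $\xi=\langle\delta\rangle_T$. If a property holds for $r\xi$, then for a general object $M$ of $\xi$ it holds for the cone of a general morphism $U\to M$. The same is true for $l\xi$ and the cone of a general morphism $\Sigma^{-1}M\to U$.
\end{proposition}
\begin{proof}
Write $\xi=\langle A_1\to A_0\rangle$ with $A_0,A_1\in\add T$. Then $r\xi=\langle A_1\oplus U\to A_0\rangle$ and $l\xi=\langle A_1\to A_0\oplus U\rangle$. Complete $d:A_1\to A_0$ to a triangle
\[ \Sigma^{-1}M\xrightarrow aA_1\xrightarrow dA_0\xrightarrow bM. \]
For $f:U\to A_0$ and $g:A_1\to U$, Lemma~\ref{L:oct} gives $\cone(d\ f)\cong\cone(bf)$ and $\cone\binom dg\cong\cone(ga)$. A nonempty open set of pairs $(d,f)$, or of pairs $(d,g)$, has a nonempty open fiber over a general $d$. Since $\CC(U,\Sigma A_1)=0=\CC(A_0,\Sigma U)$, the linear maps $f\mapsto bf$ and $g\mapsto ga$ are onto $\CC(U,M)$ and $\CC(\Sigma^{-1}M,U)$. So they send these fibers to nonempty open sets.
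\end{proof}

\section{The Tropical Crystal Structures}\label{S:crystal}

\subsection{Boundary Objects}
The frozen summands $T_j$ are common to all seeds. For a frozen vertex $i$, let $w_i:W_i\to T_i$ be a minimal right approximation by sums of the other frozen summands. Put
\[ \bE_i=\cone(w_i),\qquad U_i=\Sigma^{-1}\bE_i. \]
Call an object $M$ \emph{supported} if $\CC(T_j,M)=0$ for every frozen $j$. These definitions involve no seed. Since $(FM)(j)=\CC(T_j,M)$, the subset $\BB\subseteq\GG$ consists, in every seed, of the generic cones whose general object is supported.

\begin{lemma}\label{L:bd}
Let $i$ be a frozen vertex.
\begin{enumerate}
\item In every seed, $\bE_i$ corresponds to $E_i$. Thus $\ind\bE_i=\ep_i$ and $\ind U_i=-\epc_i$.
\item For every object $X$, the number $\rho_i(X):=\e(X,\bE_i)$ does not depend on the seed.
\item In an $i$-optimized seed, $U_i\cong T'_i$.
\end{enumerate}
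\end{lemma}
\begin{proof}
(1). Let $e'$ be the sum of the other frozen idempotents. Deleting those vertices gives the Jacobian algebra $J/Je'J$, so $E_i=P_i/P_ie'J$. The image of $Fw_i$ is $P_ie'J$, which lies in the radical of $P_i$. As $Fw_i$ is right minimal, it is the minimal presentation of $E_i$.

(2). By \eqref{eq:AR}, this number is the dimension of the kernel of $\CC(T_i,\Sigma X)\to\CC(W_i,\Sigma X)$.

(3). The map $V'\to T_i$ in \eqref{eq:exch} also gives the minimal presentation of $S_i=E_i$, and its cone is $\Sigma T'_i$.
\end{proof}

Let $i$ be reachable. By (3), the generic cones $\langle0\to U_i\rangle$ and $\langle U_i\to0\rangle$ belong to $\GG$. So in every seed $U_i$ and $\bE_i$ are the general objects of their weights, and these weights obey \eqref{eq:trop}.

\subsection{The Upper Seminormal Crystal}\label{ss:upper}
\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{The operators.} Fix $i\in I$. By Lemma~\ref{L:bd}(3), Proposition~\ref{P:rl} applies to $U_i$ and gives inverse permutations $r,l$ of $\GG$. We compute them in an arbitrary seed. Let $M$ be general of weight $\delta$, and let $h:U_i\to M$ and $g:\Sigma^{-1}M\to U_i$ be general. By that proposition, the middle terms of the triangles
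\begin{equation}\label{eq:tri}
M\to\cone(h)\to\bE_i\xrightarrow{-\Sigma h}\Sigma M,\qquad
U_i\to\cone(g)\to M\xrightarrow{-\Sigma g}\bE_i
\end{equation}
have indices $r\delta$ and $l\delta$. Since $F$ is full, $F\Sigma h$ and $F\Sigma g$ are general homomorphisms. Hence \eqref{eq:palu} gives
\[ r\delta=\delta+\ep_i+\rank(\ep_i,\tau\delta)B,\qquad l\delta=\delta-\epc_i+\rank(\delta,\ep_i)B. \]
So the formulas for $r_i$ and $l_i$ define inverse permutations of $\GG$ that do not depend on the seed.

\emph{The remaining data.} The set $\BB$, the functions $\rho_i$ and the matrix $C_I$ do not depend on the seed, by Lemma~\ref{L:bd} and the discussion before it. At a mutable vertex $u$, compatibility of a grading says that $\wt[V]=\wt[V']$. The mutated grading changes only the value at $e_u$, to $\wt'(e_u)=\wt[V]-\wt(e_u)$. It is again compatible by the rule for matrix mutation, and \eqref{eq:trop} gives $\wt'(\mu_u\delta)=\wt(\delta)$. Thus $\wt$ and $\lambda_i$ are functions on $\GG$. Evaluating at $U_j$ shows that $\wt_i(\epc_j)=c_{ij}$ in every seed.

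\emph{The axioms.} We may now check the axioms for the color $i$ in an $i$-optimized seed. There $E_i=S_i$ and $\ep_i(i)=\epc_i(i)=1$. A presentation $P([-\delta]_+)\to P([\delta]_+)$ lies in the radical, so $\rho_i(\delta)=[-\delta(i)]_+$. In particular, $c_{ii}=2$. For $\delta\in\BB$, the first triangle in \eqref{eq:tri} gives an exact sequence
\begin{equation}\label{eq:seq}
FU_i\xrightarrow{Fh}FM\to F\cone(h)\to S_i\xrightarrow{F\Sigma h}F\Sigma M,
\end{equation}
and $\dim\Hom_J(S_i,F\Sigma M)=\rho_i(\delta)$ by \eqref{eq:AR}.

If $\rho_i(\delta)=0$, then $F\cone(h)$ maps onto $S_i$, so $r_i\delta=0_{\rm cr}$. If $\rho_i(\delta)>0$, then $F\Sigma h$ is injective. Hence $F\cone(h)$ is a quotient of $FM$, so $r_i\delta\in\BB$, and
\[ r_i\delta=\delta+\ep_i+e_iB=\delta+\epc_i. \]
Adding $\epc_i$ lowers $\rho_i$ by one and raises $\wt_j$ by $c_{ji}$. It therefore raises $\lambda_i$ by one. This proves \eqref{eq:axioms} and upper seminormality.
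\end{proof}

\subsection{The Seminormal Crystal}
Dual statements follow by passing to $\CC^{\rm op}$ with the cluster-tilting objects $\Sigma^2T^t$. This reverses the quivers, replaces $FM$ by its dual, and exchanges projective and injective weights. In particular, $E_j^\star$ corresponds in every seed to one object $\bE_j^\star$, and $\Sigma^{-1}\bE_j^\star$ is the cone of a morphism between sums of frozen summands. A pair $(i,\ib)$ is $\tau$-exact exactly when $U_i\cong\bE_\ib^\star$.

For reachable $i$, the space $E_i(i)=\CC(T_i,\bE_i)$ is one-dimensional, as one sees in an optimized seed. So the top $S_i$ is the only frozen composition factor of $E_i$, and
\begin{equation}\label{eq:homEE}
\hom(\bE_i,\bE_j)=\delta_{ij}\qquad(i,j\text{ reachable}).
\end{equation}
Dually, for dually reachable $j$, the socle $S_j$ is the only frozen composition factor of $E_j^\star$.

\begin{proof}[Proof of Theorem~\ref{T:semi}]
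By (C4), we have $(\dv E_i-\dv FU_i)B=\ind\Sigma^{-1}U_i-\ind\bE_i$. Both indices vanish at mutable vertices, so $\wt_i$ is compatible. For any object $X$, \eqref{eq:euler} and \eqref{eq:ext} give
\[ \wt_i(\ind X)=\dim\CC(X,\bE_i)-\e(X,\bE_i)-\hom(X,U_i). \]
For $X=U_j$ the three terms are $2\delta_{ij}-c_{ij}$, $\delta_{ij}$ and $\delta_{ij}$, by \eqref{eq:ext}, \eqref{eq:AR}, \eqref{eq:homEE} and its dual. Thus $\wt_i(\epc_j)=c_{ij}$.

If $M$ is supported, then $\hom(M,U_i)=0$ because $FU_i$ has socle $S_\ib$. Hence
\begin{equation}\label{eq:lambda}
\lambda_i(M):=\rho_i(M)+\wt_i(\ind M)=\dim\CC(M,\bE_i).
\end{equation}
So $\wt_i$ is independent of the seed on $\BB$. Since $\BB$ contains every $-e_v$, the grading is preserved by mutation. Next, $F\Sigma^{-1}U_i$ is generated at frozen vertices, so $\hom(\Sigma^{-1}U_i,M)=0$. By \eqref{eq:ext} and \eqref{eq:AR},
\[ \lambda_i(M)=\dim\CC(\Sigma^{-1}M,U_i)=\hom(\Sigma^{-1}M,U_i)=\check\e(U_i,M). \]

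Finally, for $\delta\in\BB$ the second triangle in \eqref{eq:tri} gives an exact sequence
\[ F\Sigma^{-1}M\xrightarrow{Fg}E_\ib^\star\to F\cone(g)\to FM. \]
Thus $\cone(g)$ is supported if and only if the image of $Fg$ contains the socle of $E_\ib^\star$, that is, if and only if $Fg\ne0$. So $l_i\delta\in\BB$ exactly when $\lambda_i(\delta)>0$. Together with \eqref{eq:axioms}, this proves seminormality.
\end{proof}

\section{Algebraic Lifting}\label{S:lift}

\subsection{An Integral Formula}
The cluster character of an object $M$ is
\[ C(M)=\sum_\gamma\chi(\Gr^\gamma FM)\,x^{-\ind M-\gamma B}, \]
where $\Gr^\gamma$ parametrizes quotients of dimension vector $\gamma$. We need one more published result: as a rational function, $C(M)$ does not depend on the seed (\cite[Lemma 5.2]{DWZ2}, \cite[Section 4]{P1}). We have $C(\Sigma A)=x^{[A]}$ for $A\in\add T$. By definition, $\Cg(\delta)=C(M)$ for $M$ general of weight $\delta$.

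Let $i$ be reachable and let $M$ be any supported object. Then $\e(\bE_i,M)=0$, so \eqref{eq:ext} and \eqref{eq:AR} give $\dim\CC(U_i,M)=\hom(\bE_i,\Sigma M)=\rho_i(M)$. As $F$ is full,
\begin{equation}\label{eq:inj}
h\mapsto F\Sigma h\ \text{ is injective on }\CC(U_i,M).
\end{equation}
For $h\ne0$, put $M_h=\cone(h)$. In an optimized seed, \eqref{eq:seq} and \eqref{eq:palu} give
\[ FM_h=\coker Fh,\qquad \ind M_h=\ind M+\epc_i. \]
In that seed $\rho_i(M)=-(\ind M)(i)$ by \eqref{eq:euler}. Hence $M_h$ is supported and $\rho_i(M_h)=\rho_i(M)-1$.

\begin{proposition}\label{P:int}
For every supported object $M$,
\[ R_iC(M)=\int_{[h]\in\mathbb P\CC(U_i,M)}C(M_h)\,d\chi. \]
In particular, $R_iC(M)$ is a finite combination of characters $C(M_h)$ with integer coefficients whose sum is $\rho_i(M)$.
\end{proposition}
\begin{proof}
Work in the optimized seed defining $R_i$, and put $\delta=\ind M$. There $R_i=x^{-\epc_i}x_i\partial_{x_i}$. Consider
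\[ Z_\gamma=\{([h],\pi)\in\mathbb P\CC(U_i,M)\times\Gr^\gamma FM:\pi\circ Fh=0\}. \]
Its fiber over $[h]$ is $\Gr^\gamma FM_h$. So the integrand is constructible, and the integral is $\sum_\gamma\chi(Z_\gamma)x^{-\epc_i-\delta-\gamma B}$.

Now fix a quotient $\pi:FM\to N$, and use the triangle $T_i\to V\xrightarrow bU_i\to\Sigma T_i$. Since $Fb$ is surjective, $\pi\circ Fh=0$ if and only if $\pi\circ F(hb)=0$. The map $h\mapsto\pi\circ F(hb)$ is onto $\Hom_J(FV,N)$, because $\CC(T_i,M)=0$ and $FV$ is projective. No arrow goes from $i$ to a mutable vertex, so this target has dimension $(\gamma B)(i)$. The fiber of $Z_\gamma$ over $\pi$ is therefore the projectivization of a space of dimension $-(\delta+\gamma B)(i)$. Its Euler characteristic is the exponent of $x_i$ in $x^{-\delta-\gamma B}$, as required.
\end{proof}

By induction on $\rho_i(M)$, we obtain
\begin{equation}\label{eq:nil}
R_i^{\rho_i(M)+1}C(M)=0.
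\end{equation}

\subsection{Root Derivations and Serre Relations}\label{ss:serre}
\begin{proof}[Proof of Theorem~\ref{T:lift}(1)]
We first check that $C(M)\in\mathcal L_t$ for supported $M$ and every $t$. Let $N$ be a quotient of $FM$ of dimension vector $\gamma$, and let $j$ be frozen. The kernel of $FM\to N$ has no nonzero map to $S_j$, so
\[ -(\ind M)(j)\ge\ext^1_J(FM,S_j)\ge\ext^1_J(N,S_j)=-(\ind N)(j). \]
Hence $-(\ind M+\gamma B)(j)\ge-\check\delta_N(j)=\ext^1_J(S_j,N)\ge0$.

Now apply Proposition~\ref{P:int} to $M=\Sigma T^t_v$. It shows that $R_i(x_{t,v})$ lies in $\mathcal L_t$ and does not depend on the optimized seed. So $R_i$ is well defined and preserves $\uca$. It is locally nilpotent on the ring $\mathcal L_t$ of an optimized seed, hence on $\uca$.

Let $j\ne i$, and put $a=-c_{ij}=\dim\CC(U_i,\bE_j)$. Work in an $i$-optimized seed. Let $A\in\add(T/T_i)$ and $0\ne h:U_j\to\Sigma A$. Since $\CC(U_i,\Sigma A)=0$,
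\[ \CC(U_i,\cone(h))\cong\ker\bigl((\Sigma h)_*:\CC(U_i,\bE_j)\to\CC(U_i,\Sigma^2A)\bigr). \]
Thus $\rho_i(\cone(h))\le a$. For $A=V$ the inequality is strict. Indeed, the duality in (C1) gives $f:V\to\bE_j$ with $\Sigma h\circ f\ne0$, and $f$ factors through $V\to U_i$ because $\CC(T_i,\bE_j)=0$.

Proposition~\ref{P:int} for $R_j$ and \eqref{eq:nil} now give $R_i^{a+1}R_jx_v=0$ for $v\ne i$, and $R_i^aR_jx^{[V]}=0$. Also $R_jx_i=0$, $R_ix_v=\delta_{iv}x^{[V]}$ and $R_i^2x_v=0$. Therefore, for every $v$,
\[ \bigl((\ad R_i)^{a+1}R_j\bigr)x_v=R_i^{a+1}R_jx_v-(a+1)R_i^aR_jR_ix_v=0.\qedhere \]
\end{proof}

\subsection{Perfect Bases}
\begin{proof}[Proof of Theorem~\ref{T:lift}(2)]
Let $M$ be supported, with $n=\rho_i(M)$. Let $M^+$ be the cone of the morphism $nU_i\to M$ given by a basis of $\CC(U_i,M)$. For $h\ne0$, the map $\CC(U_i,M)\to\CC(U_i,M_h)$ is onto since $\CC(U_i,\Sigma U_i)=0$, and its kernel is $\mathbb Ch$ by dimension. Completing $h$ to a basis, we get $(M_h)^+\cong M^+$ from Lemma~\ref{L:oct}. Proposition~\ref{P:int} and induction give $R_i^nC(M)=n!\,C(M^+)$.

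For $n>0$, it follows that $R_i^{n-1}$ kills $R_iC(M)-nC(M_h)$. Taking $M$ and $h$ general, Proposition~\ref{P:rl} gives
\begin{equation}\label{eq:rem}
R_i\Cg(\delta)-n\Cg(r_i\delta)\in\ker R_i^{n-1},\qquad n=\rho_i(\delta)>0.
\end{equation}
Iterating, we get $R_i^n\Cg(\delta)=n!\,\Cg(r_i^n\delta)$.

Consider a nonzero combination of generic characters, and let $n$ be the largest value of $\rho_i$ that occurs in it. By \eqref{eq:nil} and the injectivity of $r_i^n$, the combination is not killed by $R_i^n$. Hence $\ker R_i^m$ is spanned by the $\Cg(\eta)$ with $\rho_i(\eta)<m$. The assertion now follows from \eqref{eq:rem}, or from \eqref{eq:nil} if $\rho_i(\delta)=0$.
\end{proof}

The generic characters are homogeneous for every compatible grading, and $\Cg(0)=1$. Passing to $\CC^{\rm op}$ leaves $C(M)$ unchanged, by (C4), so it gives the starred versions of (1) and (2). It also leaves the Cartan matrix unchanged. Indeed, $\dim E_i(i)=\dim E_i^\star(i)=1$ for the vertices concerned. So $w_i$ is minimal right almost split among sums of frozen summands, and dually. In both versions, $-c_{ij}$ therefore counts the irreducible morphisms between $T_i$ and $T_j$ in that subcategory.

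\subsection{Chevalley Relations}\label{ss:chev}
\begin{proof}[Proof of Theorem~\ref{T:lift}(3)]
The $L_j$ satisfy the Serre relations of $C_I$, by the starred version of (1), \eqref{eq:ext}, and $\bE^\star_\jb\cong\Sigma^{-1}\bE_j$. The $H_i$ act diagonally on the monomials of every seed. The defining formulas show that $R_j$ and $L_j$ change the weight by $\wt(\epc_j)$ and $\wt(\ind U_j)=-\wt(\epc_j)$. This gives the relations involving the $H_i$. Integrability will follow from local nilpotence. It remains to show that the derivation
\[ D=[R_i,L_j]-\delta_{ij}H_i \]
is zero.

Let $M$ be supported with $\rho_i(M)=0$. By the dual of Proposition~\ref{P:int}, $L_jC(M)$ is the integral of $C(M^g)$ over $\mathbb P\CC(M,\bE_j)$, where $M^g$ is the supported object in the triangle
\[ U_j\xrightarrow\iota M^g\to M\xrightarrow g\bE_j. \]
Every morphism $U_i\to M^g$ factors through $\iota$. Hence \eqref{eq:inj} and \eqref{eq:homEE} give $\rho_i(M^g)\le\delta_{ij}$. Moreover $\iota\ne0$, since otherwise $\bE_j$ would be a summand of $M$. As $\cone(\iota)\cong M$, we obtain $R_iC(M^g)=\delta_{ij}C(M)$. By \eqref{eq:lambda},
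\[ [R_i,L_j]C(M)=\delta_{ij}\lambda_i(M)C(M)=\delta_{ij}H_iC(M). \]

In particular, $D$ kills all variables of an $i$-optimized seed other than $x_i$. So $D=cR_i$ for a rational function $c$. Dually, $D=c'L_j$. Suppose that $D\ne0$. Then $D$, $R_i$ and $L_j$ have the same kernel, which does not contain $x_i$. This forces $\jb=i$. The common kernel then contains $R_ix_i$ and $L_jx_i$, so $[R_i,L_j]x_i=0$. If $j=i$, then also $\wt_i(e_i)=\dim E_i(i)-\dim E_i^\star(i)=0$. Thus $Dx_i=0$, a contradiction.
\end{proof}

\end{document}
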